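# Measurement-device-independent entanglement witnesses with uncharacterized input states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Measurement-device-independent entanglement witnesses (MDI-EWs) require no trust in the measurements, but they rely on precisely prepared input states. Guo and Li [arXiv:2412.13819] gave sufficient conditions for an MDI-EW to fail under arbitrarily small imprecision, and modified its criterion for inputs that are the target states mixed with a known amount of noise. We strengthen both results. We first give a necessary and sufficient condition for sensitivity, and show that non-sensitive MDI-EWs exist in all dimensions except two qubits. We then modify the criterion of an arbitrary witness so that it is valid for completely unknown input states of known dimension. One fixed finite set of inputs serves all entangled states, at any nonzero detection efficiency. The penalty is linear in the actual infidelity $\epsilon$, even for coherent errors. This order is optimal, whereas every linear criterion for the standard Werner-state tests loses order $\sqrt\epsilon$. Finally, we derive a closed-form criterion, also valid for unknown inputs, that certifies the exact Schmidt number of isotropic states and detects every entangled two-qubit state with four inputs per party.

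## I. INTRODUCTION

Entanglement witnesses (EWs) are the standard experimental test of entanglement [1]. Small errors in the measurements can make a separable state violate them [2], and the effect grows with the dimension [3]. One remedy is to bound the measurement infidelity and shift the separable bound accordingly [4,5]. In steering, some inequalities need no shift for small errors, which is called an imprecision plateau [6].

MDI-EWs move the trust from the measurements to a set of quantum input states [7,8]. Noisy inputs can again cause false positives [9]. Guo and Li [10] called an MDI-EW *sensitive* if this happens at every nonzero imprecision. They gave sufficient conditions for sensitivity and asked whether all MDI-EWs are sensitive. They also corrected the separable bound of any MDI-EW for inputs that contain a known fraction of unknown noise. That correction is informative only for incoherent errors, and it does not tolerate arbitrarily low detection efficiency.

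Other works assume only the dimension of the measured systems. Moroder and Gittsovich [11] derived criteria for dichotomic measurements, one of which detects all entangled two-qubit Werner states [12]. Under the related assumption of tomographic completeness, noncontextuality inequalities certify every entangled state [13]. This universality uses all local measurements, and Ref. [14] studies how many are needed for a given resolution. One can also self-test the inputs of an MDI-EW, either in a network [15] or in known dimension [16]. A self-test bounds the distance to fixed targets, and this distance is of order $\sqrt\epsilon$ for a misaligned state of infidelity $\epsilon$.

In this work we first characterize sensitivity completely, and we sharpen the bound of Ref. [10] using the same data. Our main result, Theorem 7, then removes the need for any bound on the imprecision. It applies to every EW, uses a fixed finite set of inputs, tolerates any detection efficiency, and has a penalty of the optimal order $\epsilon$. Theorem 8 gives a closed-form alternative that needs no additional data.

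Section II fixes the notation. Section III treats sensitivity. Section IV shows what linear criteria can and cannot achieve. Section V presents the criteria for unknown inputs, and Section VI discusses their limits. The proofs are in the appendices.

## II. MDI-EWs AND IMPRECISE INPUTS

A Hermitian operator $W$ on $\mathbb C^{d_A}\otimes\mathbb C^{d_B}$, with $d_A,d_B\ge2$, is *block-positive* if $\mathrm{Tr}[W\,A\otimes B]\ge0$ for all $A,B\ge0$. It is an EW if, in addition, it is not positive semidefinite. An EW is *weakly optimal* if its expectation vanishes on some product state. It is *optimal* if no nonzero positive operator can be subtracted from it without losing block positivity [17]. As in Ref. [10], an MDI-EW is a decomposition

$$W^T=\sum_{x,y}\beta_{xy}\,\tilde\tau_x\otimes\tilde\omega_y$$

of a weakly optimal EW into pure *target* states with real coefficients.

Alice and Bob share a state $\rho$ and feed *lab* states $\tau_x$ and $\omega_y$ into untrusted devices. A fixed pair of outcomes, with effects $A_a$ and $B_b$, has probability

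$$p_\rho(x,y)=\mathrm{Tr}[(A_a\otimes B_b)(\tau_x\otimes\rho\otimes\omega_y)]=\mathrm{Tr}[M\,\tau_x\otimes\omega_y].\tag{1}$$

The operator $M\ge0$ is obtained from $\rho^T$ by local completely positive maps, so its Schmidt number [18] is at most that of $\rho$. If $\rho$ is separable, $M$ is a convex combination of products $A\otimes B$ with $0\le A,B\le\mathbb I$, and every such product can occur. Hence $I=\sum\beta_{xy}p_\rho(x,y)$ is nonnegative for separable states and perfect inputs.

Honest devices project onto maximally entangled states. With overall efficiency $\eta$ this gives $M=\eta\rho^T/(d_Ad_B)$. For the Werner state $\rho_v=v|\Psi^-\rangle\langle\Psi^-|+(1-v)\mathbb I/4$, which is entangled for $v>1/3$, one finds

$$p_{\rho_v}(x,y)=\tfrac{\eta}{16}\,(1-v\,\vec n_x\cdot\vec n'_y),\tag{2}$$

where $\vec n_x,\vec n'_y$ are the Bloch vectors of the inputs. The *standard targets* are the four tetrahedral states or the six Pauli eigenstates [8].

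Throughout, the lab states act on $\mathbb C^{d_A}$ and $\mathbb C^{d_B}$, and they are uncorrelated with $\rho$ and the devices, as Eq. (1) expresses. Ref. [10] uses this setting with two descriptions of imprecision:

- The *fidelity model* assumes $\mathrm{Tr}(\tau_x\tilde\tau_x)\ge1-\epsilon$ and $\mathrm{Tr}(\omega_y\tilde\omega_y)\ge1-\epsilon$.
- The *mixture model* assumes $\tau_x=(1-p_A)\tilde\tau_x+p_A\rho^A_x$ and $\omega_y=(1-p_B)\tilde\omega_y+p_B\rho^B_y$, with unknown states $\rho_x^A,\rho_y^B$.

The second model is much more restrictive. A pure state that differs from its target, however slightly, fits it only with $p_A=1$.

## III. CHARACTERIZATION OF SENSITIVE MDI-EWs

**Definition 1** (Ref. [10]). An MDI-EW is *sensitive* if, for every $\epsilon>0$, a separable state can give $I<0$ in the fidelity model.

For unit vectors $u,u'$, put $a_x=\langle u|\tilde\tau_x|u\rangle$ and $b_y=\langle u'|\tilde\omega_y|u'\rangle$. We call $(u,u')$ a *zero* if $a^T\beta b=0$, and we write $g=\beta b$ and $h=\beta^Ta$.

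**Theorem 2.** *An MDI-EW is non-sensitive if and only if, at every zero,*

$$g\ge0,\qquad h\ge0,\qquad g_x+h_y>0\ \text{ whenever }\beta_{xy}<0.\tag{3}$$

The proof is given in Appendix A, together with that of the next corollary.

**Corollary 3.** *An MDI-EW is sensitive if $W$ is optimal, if $W$ is invertible, or if $d_A=d_B=2$. Non-sensitive MDI-EWs exist whenever $d_Ad_B>4$.*

As an example, let Alice use $|0\rangle,|1\rangle,|+\rangle,|-\rangle,|{+i}\rangle$ and let Bob use the qutrit states $|0\rangle,|1\rangle,|+\rangle,|-\rangle,|2\rangle$. Take

$$\beta=\begin{pmatrix}-1&7\\7&-1\end{pmatrix}\oplus\begin{pmatrix}-1&7\\7&-1\end{pmatrix}\oplus(1).$$

On the two-qubit block, $W^T=6\,\mathbb I-4(\sigma_3\otimes\sigma_3+\sigma_1\otimes\sigma_1)$. This operator has the eigenvalue $-2$ and is at least $2$ on product states. The only other term of $W^T$ is $|{+i}\rangle\langle{+i}|\otimes|2\rangle\langle2|$. The unique zero is therefore $(|{-i}\rangle,|2\rangle)$, where $g=(0,0,0,0,1)$ and $h=(3,3,3,3,0)$. Condition (3) holds, so this MDI-EW has an imprecision plateau.

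## IV. MODIFIED MDI-EWs WITH IMPRECISE INPUT STATES

Let $\chi=\min_{S,S'}\sum_{x\in S,\,y\in S'}\beta_{xy}$, where $S,S'$ run over sets of inputs. Theorem 6 of Ref. [10] states that separable states in the mixture model obey

$$I\ge(p_A+p_B-p_Ap_B)\chi.\tag{4}$$

To sharpen this, let $\chi_A$ be the minimum over $S$ of the sum of the negative eigenvalues of $\sum_{x\in S}\sum_y\beta_{xy}\tilde\omega_y$. Define $\chi_B$ symmetrically, so that $\chi\le\chi_A,\chi_B\le0$. For $p_A,p_B<1$, choose $k_x,l_y\ge0$ with $\sum k_x\tilde\tau_x\ge\mathbb I$ and $\sum l_y\tilde\omega_y\ge\mathbb I$, and define the observed quantity

$$t=\frac{\sum_{x,y}k_xl_y\,p_\rho(x,y)}{(1-p_A)(1-p_B)}.$$

If no such choice exists, set $t=\infty$.

**Proposition 4.** *In the mixture model, separable states obey*

$$I\ge\big[p_A(1-p_B)\chi_A+p_B(1-p_A)\chi_B+p_Ap_B\chi\big]\min\{1,t\}.\tag{5}$$

The proof is in Appendix B. The bound (5) is never weaker than (4), and it scales with the detection efficiency.

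For the tetrahedral witness, $\beta_{xy}=\frac34\delta_{xy}-\frac18$. One finds $\chi=-\frac12$ and $\chi_A=\chi_B=-\frac14$, and one can take $k_x=l_y=\frac12$. Ideal Werner data give $I=\eta(1-3v)/16$. With $p_A=p_B=p$, they violate (4) and (5), respectively, when

$$v>\frac13+\frac{8(2p-p^2)}{3\eta},\qquad\qquad v>\frac13+\frac{2p}{3(1-p)^2}.$$

At $\eta=1$, the tolerable noise for the singlet rises from $13\%$ to $38\%$.

Coherent errors are more damaging. No choice of coefficients or bound avoids a loss of order $\sqrt\epsilon$.

**Proposition 5.** *Take standard targets and $\epsilon\le(3-\sqrt3)/6$. Suppose a linear inequality in $p_\rho(x,y)$ holds for all separable states in the fidelity model. Then it also holds for the ideal data (2) whenever*

$$v\le\tfrac13\Big(1-2\epsilon+2\sqrt{2\epsilon(1-\epsilon)}\Big)^2 .$$

The proof, in Appendix B, uses tilted Bloch vectors as in Refs. [2,6] and a randomized attack as in Ref. [3].

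## V. MODIFIED MDI-EWs WITH UNCHARACTERIZED INPUT STATES

We escape Proposition 5 by letting the coefficients depend on the data. Consider one party, with $m$ inputs of dimension $d$. In some rounds the untrusted device is asked to measure the input alone and to report an outcome $j\in\{1,\dots,m\}$, or no outcome. Whatever it actually does, this produces a *calibration table* $Q_{xj}=\mathrm{Tr}(\tau_xG_j)$ with unknown $G_j\ge0$. From the table we compute

$$q_x=\frac{Q_{xx}}{\sum_{x'}Q_{x'x}},\qquad\Delta=d-\sum_xq_x .$$

The inequality $\Delta\ge0$ is a known dimension bound [19]. We will use $\Delta$ to certify that the inputs are nearly pure.

A *model* is any family of states $\hat\tau_x$ and operators $\hat G_j\ge0$ on $\mathbb C^d$ with $\mathrm{Tr}(\hat\tau_x\hat G_j)=Q_{xj}$. It only has to reproduce the table and need not be correct. Put $\hat T=\sum_x\hat\tau_x$, and let $\pi_x$ project onto a top eigenvector of $\hat T^{-1/2}\hat\tau_x\hat T^{-1/2}$. Let $\kappa$ be a number such that every pure state $\psi$ has an expansion

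$$\psi\otimes\psi=\sum_xc_xq_x\,\pi_x\otimes\pi_x,\qquad|c_x|\le\kappa .\tag{6}$$

One such number is the norm of a right inverse of the linear map $c\mapsto\sum c_xq_x\pi_x\otimes\pi_x$, taken from the Hilbert–Schmidt norm to the maximum norm.

The following lemma, proved in Appendix C, says that any model is correct up to a nearly positive map.

**Lemma 6.** *Suppose that $Q$ has rank $d^2$ and no zero column, and that a model satisfies (6) with $\kappa\Delta<1$. Define*

$$\mathcal D(X)=X+\nu\,\mathrm{Tr}(\hat T^{-1}X)\,\hat T,\qquad\nu=\frac{2\kappa\Delta}{1-\kappa\Delta}.$$

*Then, whichever lab states produced $Q$, there is a linear map $\Phi$ with $\Phi(\hat\tau_x)=\tau_x$ such that $\Phi\circ\mathcal D$ is positive.*

Call a target set *complete* if it is a union of orthonormal bases and the operators $\tilde\tau_x\otimes\tilde\tau_x$ span all $\psi\otimes\psi$. These operators act on the symmetric subspace, so $\binom{d+1}{2}^2$ bases suffice. For a qubit one can take the twelve vertices of an icosahedron, since no nonzero quadratic function on the sphere vanishes on all of them.

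**Theorem 7.** *Let $W$ be any EW. Suppose that both parties have models $\{\hat\tau_x\}$ and $\{\hat\omega_y\}$ as in Lemma 6, and let $\hat\beta$ be a real solution of*

$$\sum_{x,y}\hat\beta_{xy}\,\hat\tau_x\otimes\hat\omega_y=(\mathcal D_A\otimes\mathcal D_B)(W^T).$$

*(i) For arbitrary lab states and arbitrary devices, every separable state obeys*

$$\sum_{x,y}\hat\beta_{xy}\,p_\rho(x,y)\ge0.\tag{7}$$

*(ii) For complete targets there are constants $\epsilon_0,C>0$, depending only on the targets, with the following property. Let the lab states and the normalized effects $G_j/\mathrm{Tr}\,G_j$ have fidelity at least $1-\epsilon$ with the corresponding targets, where $\epsilon\le\epsilon_0$. Then the actual states and effects form models as in Lemma 6. With these models, honest projections give*

$$\sum_{x,y}\hat\beta_{xy}\,p_\rho(x,y)\le\frac{\eta}{d_Ad_B}\big[\mathrm{Tr}(W\rho)+C\epsilon\|W\|\big]\qquad\text{for every }\rho.$$

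The proof is in Appendix D. Part (i) needs no estimate of the imprecision, so it covers even $p_A=p_B=1$. At $\epsilon=0$, part (ii) shows that a single finite experiment detects every entangled state, at any nonzero efficiency. For $\epsilon>0$ the guarantee holds for *all* lab states of that fidelity, whereas the violation of (4) exhibited in Ref. [10] uses perfect inputs.

The order $\epsilon$ cannot be improved in this experiment. The qubit inputs $(1-2\epsilon)\tilde\tau_x+\epsilon\mathbb I$ have fidelity $1-\epsilon$. By Eq. (2), they give the same data as perfect inputs with visibility $(1-2\epsilon)^2v$ and noisier calibration effects. No valid criterion can then detect $v\le\frac13(1-2\epsilon)^{-2}$.

For important families of states, neither calibration nor a model is needed. Choose any weights $w_x,w'_y>0$ and put $P_{xy}=w_xw'_y\,p_\rho(x,y)$. Assume that its row sums $r_x$ and column sums $r'_y$ are nonzero. Let $s_i$ be the singular values of $\tilde P_{xy}=P_{xy}/\sqrt{r_xr'_y}$, one of which always equals $1$, and define

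$$\Sigma=\sum_i\sqrt{s_i}-1 .$$

**Theorem 8.** *Let $d_A=d_B=d$. If $\rho$ has Schmidt number at most $k$, then for arbitrary lab states and arbitrary devices*

$$\Sigma^2\le(d-1)(kd-1).\tag{8}$$

*In particular, $\Sigma>d-1$ certifies entanglement.*

Square roots of singular values appear in Ref. [11], for two dichotomic qubit measurements with unbiased marginals. Trace-norm bounds on the Schmidt number are known for trusted measurements [20]. Inequality (8) holds in every dimension, for any marginals and any number of untrusted inputs, and it does not depend on $\eta$. The proof is in Appendix E, and the following consequences are derived in Appendix F.

**Corollary 9.** *With honest projections, the following hold.*

*(a) Let the $\tau_x$ form a projective 2-design and let $\omega_y=\tau_y^T$. With equal weights, an isotropic state violates (8) if and only if its Schmidt number exceeds $k$.*

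*(b) Every entangled two-qubit state gives $\Sigma>1$ for suitable weights and four suitable inputs per party.*

*(c) Take standard targets, equal weights, and any lab states of fidelity at least $1-\epsilon$, where $\epsilon<1/14$. Then $\rho_v$ gives $\Sigma>1$ whenever $v>\frac13(1-14\epsilon)^{-2/3}$.*

For example, let $\epsilon=1\%$. By Proposition 5, no linear criterion detects the ideal data at $v=0.53$. From the same experiment, criterion (8) detects every $v\ge0.37$, whatever the errors are and without knowing $\epsilon$.

## VI. DISCUSSION

We have characterized the sensitive MDI-EWs and shown that any EW can be tested without trusting the inputs beyond their dimension and independence. The proof of Theorem 7 carries over to tests of full separability for any number of parties, with one map $\mathcal D$ per party. The proof of Theorem 8 uses only the positivity of the inputs. It therefore also applies to ordinary local measurements, and addresses the question of robust Schmidt-number certification raised in Ref. [3] for devices without shared randomness.

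Both standing assumptions matter. Arbitrary inputs of unrestricted dimension could be orthogonal, which would reduce the experiment to a Bell test. If the errors may be correlated with the devices, the attack behind Proposition 5 reproduces the standard Werner data exactly. Theorem 7 also has costs: it needs calibration rounds, more inputs than an ordinary MDI-EW, and a model that fits the table. We have not optimized $C$ or the number of inputs. Like Ref. [10], we work with exact probabilities and leave finite statistics open.

Ref. [10] also asks whether entangled states can ever give $I<\chi$ for some real matrix $\beta$. They can. Take $x=(i,s)$ and $y=(j,s')$, with $i,j\in\{0,1\}$ and $s,s'=\pm1$, and set $\beta_{xy}=-ss'(-1)^{ij}$. The classical CHSH bound gives $\chi=-2$. With orthogonal inputs, let each device report success when the requested CHSH observable has the requested sign. A singlet then gives $I=-2\sqrt2$.

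## Appendix A: Proofs of Theorem 2 and Corollary 3

*Necessity of (3).* Suppose that (3) fails at a zero $(u,u')$, and take $A=|u\rangle\langle u|$ and $B=|u'\rangle\langle u'|$. For any 0/1 vectors $s,s'$, choose noise states with $\langle u|\rho_x^A|u\rangle=s_x$ and $\langle u'|\rho_y^B|u'\rangle=s'_y$. The mixture model with $p_A=p_B=\epsilon$ gives

$$I=\epsilon(1-\epsilon)(s\cdot g+s'\cdot h)+\epsilon^2s^T\beta s'.$$

If $g_x<0$, take $s=e_x$ and $s'=0$, and proceed symmetrically if $h_y<0$. Otherwise there is a pair with $g_x=h_y=0$ and $\beta_{xy}<0$, and we take $s=e_x$ and $s'=e_y$. In each case $I<0$ for all $0<\epsilon<1$.

*Sufficiency.* Fix a zero satisfying (3), and let $X_0=\{x:g_x=0\}$ and $Y_0=\{y:h_y=0\}$. Since $a\cdot g=b\cdot h=0$, the vectors $a$ and $b$ are supported on $X_0$ and $Y_0$. By (3), $\beta_{xy}\ge0$ on $X_0\times Y_0$. The equations $g_x=0$ and $h_y=0$ then give

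$$(x,y)\in X_0\times Y_0\ \text{ and }\ \beta_{xy}\ne0\quad\Longrightarrow\quad a_x=b_y=0.\tag{A1}$$

Let $a'=a+s$ and $b'=b+s'$ be nonnegative vectors. Then $s_xg_x=a'_xg_x\ge0$ and $s'_yh_y=b'_yh_y\ge0$, and

$$a'^T\beta b'=a'\cdot g+b'\cdot h+\sum_{x,y}\beta_{xy}s_xs'_y .$$

The terms with $(x,y)\in X_0\times Y_0$ are nonnegative by (A1). A term with $x\notin X_0$ has modulus at most $(|\beta_{xy}s'_y|/g_x)\,a'_xg_x$, and similarly for $y\notin Y_0$. Hence, for small enough $s$ and $s'$,

$$a'^T\beta b'\ge\tfrac12(a'\cdot g+b'\cdot h)\ge0.\tag{A2}$$

Suppose now that the MDI-EW is sensitive. By spectral decomposition, there are false positives with rank-one projectors $A,B$ along a sequence $\epsilon\to0$. A subsequence of these projectors converges, and by block positivity the limit is a zero. The lab probability vectors converge to its $a$ and $b$, which contradicts (A2). ∎

*Corollary 3.* Assume that the MDI-EW is non-sensitive, and pick $\beta_{ij}<0$. At each zero, $g_i>0$ or $h_j>0$. So (A2) gives $a'^T\beta b'\ge\delta\,a'_ib'_j$ for nearby product states, with some $\delta>0$. Away from the zeros the left side is positive. By compactness, $W^T-\delta\,\tilde\tau_i\otimes\tilde\omega_j$ is block-positive for some $\delta>0$, so $W$ is not optimal.

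A zero exists by weak optimality, and by (A1) all $\beta_{xy}a_xb_y$ vanish there. Thus $W^T|u,u'\rangle=0$, and $W$ is not invertible.

For two qubits, choose bases with $|u,u'\rangle=|00\rangle$. Any vector $\xi$ with $\langle11|\xi\rangle\ne0$ becomes a product vector after adding a multiple of $|00\rangle$. Hence $\langle\xi|W^T|\xi\rangle\ge0$ on a dense set, which is impossible for an EW.

For $d_Ad_B>4$, embed the example of Sec. III, exchanging the parties if necessary. Add with coefficient $1$ every product of basis projectors outside the $2\times3$ block. The zero is unchanged, and $g,h$ gain only nonnegative contributions. ∎

## Appendix B: Proofs of Propositions 4 and 5

*Proposition 4.* Let $\xi\le0$ denote the bracket in (5). For $M=A\otimes B$ with $0\le A,B\le\mathbb I$, expand $I$ into four terms as in Ref. [10]. The target–target term is nonnegative. The other three are linear in each of the numbers $\mathrm{Tr}(A\rho^A_x),\mathrm{Tr}(B\rho^B_y)\in[0,1]$, so they are at least $\chi_A$, $\chi_B$ and $\chi$ times their weights. Thus $I\ge\xi$.

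Rescaling $A$ and $B$ to unit norm improves this to $I\ge\xi\|A\|\|B\|$. Averaging over product terms gives $I\ge\xi\min\{1,\mathrm{Tr}M\}$. Finally, $\sum k_x\tau_x\ge(1-p_A)\mathbb I$ and its analogue for Bob give $\mathrm{Tr}M\le t$. ∎

*Proposition 5.* We may assume $v\ge1/3$. Draw $\vec u$ uniformly from the vectors $\pm\vec e_i$ for tetrahedral targets, or from $(\pm1,\pm1,\pm1)/\sqrt3$ for Pauli targets. Then $\vec u$ has mean zero and covariance $\mathbb I/3$, and $\vec u\cdot\vec n=\pm1/\sqrt3$ for every target vector $\vec n$.

The fidelity model allows rotations by angles up to $\theta$, where $\cos\theta=1-2\epsilon$. Rotating each target toward the nearer of $\pm\vec u$ multiplies its overlap with $\vec u$ by any desired factor between $1$ and $\cos\theta+\sqrt2\sin\theta$. By hypothesis, $\sqrt{3v}$ lies in this range. The product operator $M=\frac\eta{16}(\mathbb I+\vec u\cdot\vec\sigma)\otimes(\mathbb I-\vec u\cdot\vec\sigma)$ then gives

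$$p(x,y)=\tfrac\eta{16}\big(1+\sqrt{3v}\,\vec u\cdot\vec n_x\big)\big(1-\sqrt{3v}\,\vec u\cdot\vec n'_y\big),$$

where $\vec n_x,\vec n'_y$ are the target vectors. Each of these tables obeys the inequality, and their average is (2). ∎

## Appendix C: Proof of Lemma 6

Since $Q$ has rank $d^2$, each of the families $\tau_x$, $G_j$, $\hat\tau_x$, $\hat G_j$ spans the Hermitian operators. Therefore

$$\sum_xc_x\hat\tau_x=0\iff c^TQ=0\iff\sum_xc_x\tau_x=0,$$

so $\Phi$ is well defined. Put $T=\sum_x\tau_x>0$ and

$$E_x=T^{-1/2}\tau_xT^{-1/2},\qquad\hat E_x=\hat T^{-1/2}\hat\tau_x\hat T^{-1/2}.$$

Both families sum to $\mathbb I$. Let $\Lambda$ be the linear map with $\Lambda(\hat E_x)=E_x$.

The number $q_x$ is the expectation of $E_x$ in the state proportional to $T^{1/2}G_xT^{1/2}$. Hence $q_x\le\|E_x\|$, and likewise $q_x\le\|\hat E_x\|$. If $\varphi_x$ projects onto a top eigenvector of $E_x$, we can therefore write

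$$E_x=q_x\varphi_x+N_x,\qquad\hat E_x=q_x\pi_x+\hat N_x,$$

with $N_x,\hat N_x\ge0$ and $\sum_x\mathrm{Tr}N_x=\sum_x\mathrm{Tr}\hat N_x=\Delta$.

Let $\mu\ge0$ be the least number such that the spectrum of $\Lambda(\psi)$ lies in $[-\mu,1+\mu]$ for every pure state $\psi$. It is finite by compactness, and we claim that $\mu\le\nu$. Assume $\mu>0$ and put $Y_x=\Lambda(\pi_x)$. We have $q_x(Y_x-\varphi_x)=N_x-\Lambda(\hat N_x)$ and $\|\Lambda(\hat N_x)\|\le(1+\mu)\mathrm{Tr}\hat N_x$. Thus

$$\sum_xq_x\|Y_x-\varphi_x\|\le(2+\mu)\Delta.\tag{C1}$$

By Weyl's inequality, each eigenvalue $\lambda$ of $Y_x$ lies within $\|Y_x-\varphi_x\|$ of $0$ or $1$. Also, both $|\lambda|$ and $|\lambda-1|$ are at most $1+\mu$. Hence

$$\|Y_x^2-Y_x\|\le(1+\mu)\|Y_x-\varphi_x\|.\tag{C2}$$

Choose $\psi$ such that $Y=\Lambda(\psi)$ has the eigenvalue $-\mu$ or $1+\mu$. Applying $\Lambda\otimes\Lambda$ to (6) and multiplying the two tensor factors gives $Y^2=\sum c_xq_xY_x^2$. Taking a partial trace of (6) and applying $\Lambda$ gives $Y=\sum c_xq_xY_x$. By (C1) and (C2),

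$$\mu(1+\mu)\le\|Y^2-Y\|\le\kappa\sum_xq_x\|Y_x^2-Y_x\|\le\kappa(1+\mu)(2+\mu)\Delta .$$

Cancelling $1+\mu$ yields $\mu\le2\kappa\Delta/(1-\kappa\Delta)=\nu$, as claimed.

Now let $X\ge0$ and $X'=\hat T^{-1/2}X\hat T^{-1/2}$. Since $\Lambda(\mathbb I)=\mathbb I$,

$$\Phi(\mathcal D(X))=T^{1/2}\big[\Lambda(X')+\nu\,\mathrm{Tr}(X')\,\mathbb I\big]T^{1/2}\ge0 .\qquad∎$$

## Appendix D: Proof of Theorem 7

(i) The model states span the Hermitian operators, so $\hat\beta$ exists. By Lemma 6, the maps $\Psi_A=\Phi_A\circ\mathcal D_A$ and $\Psi_B=\Phi_B\circ\mathcal D_B$ are positive, and hence so are their adjoints. Moreover,

$$\sum_{x,y}\hat\beta_{xy}\,\tau_x\otimes\omega_y=(\Psi_A\otimes\Psi_B)(W^T).$$

For $M=A\otimes B$, the left side of (7) equals $\mathrm{Tr}[W^T\,\Psi_A^*(A)\otimes\Psi_B^*(B)]\ge0$. Convexity gives the claim.

(ii) Consider one party, let $\epsilon\le1/4$, and put $\gamma_x=G_x/\mathrm{Tr}\,G_x$. The fidelity bounds imply that $\|\tau_x-\tilde\tau_x\|_2$ and $\|\gamma_x-\tilde\tau_x\|_2$ are at most $\sqrt{2\epsilon}$. Therefore

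$$\mathrm{Tr}(\tau_x\gamma_x)=\mathrm{Tr}[(\tau_x-\tilde\tau_x)(\gamma_x-\tilde\tau_x)]+\mathrm{Tr}(\tau_x\tilde\tau_x)+\mathrm{Tr}(\gamma_x\tilde\tau_x)-1\ge1-4\epsilon .$$

The targets sum to $(m/d)\mathbb I$. Both $T=\sum\tau_x$ and $\Gamma=\sum\gamma_x$ differ from this by traceless operators of Hilbert–Schmidt norm at most $m\sqrt{2\epsilon}$. Hence $\mathrm{Tr}(T\Gamma)\le m^2(1/d+2\epsilon)$, and by the Cauchy–Schwarz inequality

$$\sum_xq_x=\sum_x\frac{\mathrm{Tr}(\tau_x\gamma_x)}{\mathrm{Tr}(T\gamma_x)}\ge\frac{(1-4\epsilon)m^2}{\mathrm{Tr}(T\Gamma)}\ge d\,\frac{1-4\epsilon}{1+2d\epsilon}.$$

It follows that $\Delta\le2d(d+2)\epsilon$.

Take the actual states and effects as the model. As $\epsilon\to0$ we have, uniformly, $T\to(m/d)\mathbb I$, $q_x\to d/m$ and $\pi_x\to\tilde\tau_x$. Complete targets span the Hermitian operators, and their tensor squares span all $\psi\otimes\psi$. Both properties persist under small perturbations of pure states, with bounded right inverses. So, below some $\epsilon_0$, the table $Q$ has rank $d^2$ and no zero column, $\kappa$ and $\|T^{-1}\|$ are bounded, and $\kappa\Delta\le1/2$.

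Then $\nu=O(\epsilon)$, and thus $\|(\mathcal D_A\otimes\mathcal D_B)(W^T)-W^T\|\le C\epsilon\|W\|$. Taking the trace against $M=\eta\rho^T/(d_Ad_B)$ finishes the proof. ∎

## Appendix E: Proof of Theorem 8

Absorb the weights into the inputs and rescale $M$ so that $\sum P_{xy}=1$. Adding small multiples of the identity does not increase the Schmidt number. By continuity, we may therefore assume that $M$ and all inputs are positive definite.

Put $T=\sum\tau_x$, $T'=\sum\omega_y$ and $M_A=\mathrm{Tr}_B[M(\mathbb I\otimes T')]$. Define $K>0$ by

$$K^2=T^{-1/2}(T^{1/2}M_AT^{1/2})^{1/2}T^{-1/2},$$

so that $KTK=K^{-1}M_AK^{-1}=:R$. Define $L$ and $S=LT'L$ in the same way for Bob. Set $E_x=K\tau_xK$, $F_y=L\omega_yL$ and $N=(K\otimes L)^{-1}M(K\otimes L)^{-1}$. Then $P_{xy}=\mathrm{Tr}[N\,E_x\otimes F_y]$, and

$$\sum_xE_x=R=\mathrm{Tr}_B[N(\mathbb I\otimes S)],\qquad\sum_yF_y=S=\mathrm{Tr}_A[N(R\otimes\mathbb I)].\tag{E1}$$

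In particular, $r_x=\mathrm{Tr}(E_xR)$, $r'_y=\mathrm{Tr}(F_yS)$ and $\mathrm{Tr}R^2=\mathrm{Tr}S^2=1$.

On the Hilbert–Schmidt space of Hermitian operators, define

$$(\mathsf EX)_x=\frac{\mathrm{Tr}(E_xX)}{\sqrt{r_x}},\qquad(\mathsf FY)_y=\frac{\mathrm{Tr}(F_yY)}{\sqrt{r'_y}},\qquad\mathsf NY=\mathrm{Tr}_B[N(\mathbb I\otimes Y)].$$

Then $\tilde P=\mathsf E\mathsf N\mathsf F^T$, and we bound the three factors separately.

By the Cauchy–Schwarz inequality, $\mathrm{Tr}E_x^2\le(\mathrm{Tr}E_x)^2\le\mathrm{Tr}(E_xR)\,\mathrm{Tr}(E_xR^{-1})$. Hence $\|\mathsf E\|_2^2\le\sum_x\mathrm{Tr}(E_xR^{-1})=d$, and likewise $\|\mathsf F\|_2^2\le d$.

For a rank-one operator with Schmidt coefficients $\lambda_1,\dots,\lambda_k$, the corresponding map $\mathsf N$ has singular values $\lambda_i\lambda_j$. Their sum is at most $k\sum\lambda_i^2$. Since $N$ has Schmidt number at most $k$, the triangle inequality gives $\|\mathsf N\|_1\le k\,\mathrm{Tr}N$. Also $2\,\mathbb I\le R^{-1}\otimes S+R\otimes S^{-1}$, so (E1) gives $\mathrm{Tr}N\le d$.

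By (E1), the pairs of unit vectors $(\sqrt r,R)$, $(R,S)$ and $(\sqrt{r'},S)$ are singular pairs of $\mathsf E$, $\mathsf N$ and $\mathsf F$, each with singular value $1$. Removing them gives $\tilde P=1\oplus\mathsf E_0\mathsf N_0\mathsf F_0^T$, where

$$\|\mathsf E_0\|_2^2\le d-1,\qquad\|\mathsf N_0\|_1\le kd-1,\qquad\|\mathsf F_0\|_2^2\le d-1 .$$

The singular values of a product are weakly log-majorized by the products of the ordered singular values [21]. Together with Hölder's inequality, this gives

$$\Sigma\le\sum_i\big[s_i(\mathsf E_0)\,s_i(\mathsf N_0)\,s_i(\mathsf F_0)\big]^{1/2}\le\big(\|\mathsf E_0\|_2\,\|\mathsf N_0\|_1\,\|\mathsf F_0\|_2\big)^{1/2},$$

which is (8). ∎

## Appendix F: Proof of Corollary 9

(a) Let $\rho=v|\Phi^+\rangle\langle\Phi^+|+(1-v)\mathbb I/d^2$ with $0\le v\le1$. For $m$ inputs,

$$\tilde P_{xy}=\frac1m\Big(1+vd\,\mathrm{Tr}[(\tau_x-\mathbb I/d)(\tau_y-\mathbb I/d)]\Big).$$

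For a 2-design, the Gram matrix in this formula annihilates the constant vector and has $d^2-1$ nonzero eigenvalues, all equal to $m/[d(d+1)]$. Thus $\Sigma^2=(d-1)(d^2-1)v$. This violates (8) exactly when $v>(kd-1)/(d^2-1)$, which is the condition for Schmidt number larger than $k$ [18].

(b) We use local filtering as in Ref. [22]. A two-qubit operator $M\ge0$ is entangled if and only if its partial transpose has negative determinant [23]. This determinant is invariant under $M\mapsto(K\otimes L)M(K\otimes L)^\dagger$ with $\det K=\det L=1$.

Let $M_*$ have minimal trace in the closure of the orbit of $M\propto\rho^T$. It has the same determinant, so it is nonzero and entangled. Stationarity of the trace makes both of its marginals proportional to $\mathbb I$. After local unitaries, $M_*\propto\mathbb I+\sum_it_i\,\sigma_i\otimes\sigma_i$. Here $\bar t=\sum|t_i|>1$, since otherwise $M_*$ would be a mixture of the separable operators $\mathbb I\pm\sigma_i\otimes\sigma_i$.

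Let $\psi_1,\dots,\psi_4$ have Bloch components $\pm\sqrt{|t_i|/\bar t}$, with an even number of minus signs. The table $\mathrm{Tr}[M_*\psi_x\otimes\psi_y]$ has uniform marginals, and the singular values of its $\tilde P$ are $1$ and $t_i^2/\bar t$. So $\Sigma=\sqrt{\bar t}>1$. By continuity, the strict inequality holds at a nearby point of the orbit, given by some $K$ and $L$. Now choose $w_x\tau_x=K^\dagger\psi_xK$ and $w'_y\omega_y=L^\dagger\psi_yL$.

(c) Let $\vec z_x$ be Alice's $m$ target vectors and $\vec n_x$ her lab vectors, and put $c=1-2\epsilon$. The targets have mean zero and covariance $\mathbb I/3$. Let $\mathsf U$ have rows $(1,\sqrt3\,\vec z_x)$ and let $\mathsf X$ have rows $(1,\sqrt3\,\vec n_x)/m$. Define $\mathsf X'$ in the same way for Bob. Up to an irrelevant factor,

$$P=\mathsf X\,\mathrm{diag}(1,-v/3,-v/3,-v/3)\,\mathsf X'^T .$$

Let $\bar n,\bar n'$ be the mean lab vectors, $D=\mathrm{diag}(r_x)$ and $Z=\mathrm{Tr}D=1-v\,\bar n\cdot\bar n'$. The Cauchy–Binet and Cauchy–Schwarz inequalities give

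$$\det(\mathsf X^TD^{-1}\mathsf X)\,\det(\mathsf U^TD\mathsf U)\ge\det(\mathsf X^T\mathsf U)^2=(\det J)^2,\qquad J=\frac3m\sum_x\vec n_x\vec z_x^{\,T}.$$

Since $\mathrm{Tr}(\mathsf U^TD\mathsf U)=4Z$, we have $\det(\mathsf U^TD\mathsf U)\le Z^4$. Also $Z^2\le(1+|\bar n|^2)(1+|\bar n'|^2)$. The three nontrivial singular values of $\tilde P$ therefore obey

$$s_1s_2s_3\ge\Big(\frac v3\Big)^3\frac{|\det J|}{(1+|\bar n|^2)^2}\,\frac{|\det J'|}{(1+|\bar n'|^2)^2},\tag{F1}$$

where $J'$ is Bob's analogue of $J$.

Let $\ell_i$ be the singular values of $J$, and put $\ell=\sum\ell_i$ and $\zeta=|\bar n|^2$. The fidelity bound gives $\ell\ge\mathrm{Tr}J\ge3c$. Bessel's inequality gives $\sum\ell_i^2\le3(1-\zeta)$, and hence $c^2\le1-\zeta$. Schur's inequality $9\ell_1\ell_2\ell_3\ge\ell\,(\ell^2-2\sum\ell_i^2)$ then yields

$$|\det J|\ge c\,(3c^2-2+2\zeta)\ge c\,(3c^2-2)(1+\zeta)^2\ge(1-14\epsilon)(1+\zeta)^2 .$$

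The middle step uses $(3c^2-2)(2+\zeta)\le(1-3\zeta)(2+\zeta)\le2$, and the last uses the convexity of $3c^3-2c$ for $c>0$. Inserting this in (F1), we obtain

$$\Sigma^2\ge9\,(s_1s_2s_3)^{1/3}\ge3v\,(1-14\epsilon)^{2/3}.\qquad∎$$

## References

[1] O. Gühne and G. Tóth, Phys. Rep. **474**, 1 (2009).

[2] D. Rosset, R. Ferretti-Schöbitz, J.-D. Bancal, N. Gisin, and Y.-C. Liang, Phys. Rev. A **86**, 062325 (2012).

[3] J. Moreno, E. Svegborn, S. Morelli, M. Hiekkamäki, L. Kopf, R. Fickler, and A. Tavakoli, arXiv:2606.20396.

[4] S. Morelli, H. Yamasaki, M. Huber, and A. Tavakoli, Phys. Rev. Lett. **128**, 250501 (2022).

[5] N. D'Alessandro, C. Roch i Carceller, and A. Tavakoli, arXiv:2603.19388.

[6] E. Svegborn, N. d'Alessandro, O. Gühne, and A. Tavakoli, arXiv:2408.12280.

[7] F. Buscemi, Phys. Rev. Lett. **108**, 200401 (2012).

[8] C. Branciard, D. Rosset, Y.-C. Liang, and N. Gisin, Phys. Rev. Lett. **110**, 060405 (2013).

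[9] K. Sen, C. Srivastava, S. Mal, A. Sen(De), and U. Sen, Phys. Rev. A **104**, 012429 (2021).

[10] X.-C. Guo and M.-S. Li, arXiv:2412.13819.

[11] T. Moroder and O. Gittsovich, Phys. Rev. A **85**, 032301 (2012).

[12] K. T. Goh, J.-D. Bancal, and V. Scarani, New J. Phys. **18**, 045022 (2016).

[13] Y. Zhang, J. Spodek, D. Schmid, C. Reid, L. J. Morrison, T. Jennewein, K. J. Resch, and R. W. Spekkens, arXiv:2507.01122.

[14] Y. Zhang, arXiv:2610.08757.

[15] J. Bowles, I. Šupić, D. Cavalcanti, and A. Acín, Phys. Rev. Lett. **121**, 180503 (2018).

[16] M. Navascués, K. F. Pál, T. Vértesi, and M. Araújo, Phys. Rev. Lett. **131**, 250802 (2023).

[17] M. Lewenstein, B. Kraus, J. I. Cirac, and P. Horodecki, Phys. Rev. A **62**, 052310 (2000).

[18] B. M. Terhal and P. Horodecki, Phys. Rev. A **61**, 040301(R) (2000).

[19] T. Lee, Z. Wei, and R. de Wolf, Math. Program. **162**, 495 (2017).

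[20] A. Tavakoli and S. Morelli, arXiv:2402.09972.

[21] R. A. Horn and C. R. Johnson, *Topics in Matrix Analysis* (Cambridge University Press, 1991), Sec. 3.3.

[22] F. Verstraete, J. Dehaene, and B. De Moor, Phys. Rev. A **64**, 010101(R) (2001).

[23] R. Augusiak, M. Demianowicz, and P. Horodecki, Phys. Rev. A **77**, 030301(R) (2008).
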